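\documentclass[pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Yukawa-sum pair potentials with guaranteed accuracy for warm dense matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molecular dynamics simulations of warm dense matter require ion-ion potentials that are cheap to evaluate and reliable at all separations. The available analytic forms, including the Yukawa Friedel-tail model, are fits or long-wavelength expansions whose errors are uncontrolled. We derive an analytic form, with no fitted parameters, that reproduces the finite-temperature linear-response pair potential to any tolerance $\varepsilon$. Outside the ionic cores it is a sum of Yukawa terms with real or complex screening constants. We prove error bounds for the potential and the force that hold at every separation, from zero temperature to the classical limit, and for every pair of species in a mixture. We also find the least number of terms that any Yukawa sum can have. For point ions it is $\pi^{-2}[L^2-(L-\ell)_+^2]+O(L\ln L)$, where $L=\ln(1/\varepsilon)$ and $\ell=[\ln(E_F/T)]_+$. For strongly degenerate electrons our explicit form is asymptotically within a factor of four of this minimum.
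\end{abstract}
\maketitle

\section{Introduction}

Pair potentials allow the structure and ionic transport of warm dense matter (WDM) to be computed by classical molecular dynamics (MD), at a small fraction of the cost of many-ion density functional simulations \cite{Stanek21}. In the neutral-pseudoatom (NPA) method \cite{eos95}, the pair potential follows from a local pseudopotential and the linear response of the electron fluid. It is obtained as a numerical table for each thermodynamic state and each pair of species.

Dharma-wardana, Stanek and Murillo \cite{YFT} showed that such tables are well fitted, over the first few neighbor shells, by the Yukawa Friedel-tail (YFT) form
\begin{equation}
\label{yft.eqn}
V_{\rm yft}(r)=\frac{a_{\rm y}}{r}e^{-k_{\rm y}r}+\frac{a_{\rm ft}}{r^3}e^{-k_{\rm ft}r}\cos(q_{\rm ft}r+\phi_{\rm ft}).
\end{equation}
Its six parameters have to be refitted in every case, and its error cannot be reduced systematically. Nothing controls it outside the fitting range. Indeed, 15 of the 24 tabulated fits that have a Friedel tail are unbounded below (Sec.~\ref{mat.sec}).

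Other analytic forms start from an approximate response function. The gradient-corrected potential of Stanton and Murillo \cite{Stanton15} is a long-wavelength theory and lacks the structure at twice the Fermi momentum $k_F$. The closest precursor of our work is that of Pettifor and Ward \cite{PW84}. They replaced the zero-temperature Lindhard function by a fixed rational function and obtained a sum of damped cosines. Similar rational fits are used in orbital-free methods \cite{Choly02}. At finite temperature $T$, Dandrea {\it et al.} \cite{DAC86} gave a rational fit. Chapman \cite{Chapman26} recently improved on it, reporting a maximum relative error of about 0.11\%. Chapman's accuracy is fixed and numerically assessed, and the approximation is not rational at strong degeneracy, where Friedel oscillations matter most.

Here we obtain two results. (i) We construct, without fitting, a sum of Yukawa terms that reaches any prescribed accuracy, uniformly in separation, density and temperature. (ii) We determine how many terms the best possible Yukawa sum needs, with the exact leading coefficient, as a joint function of accuracy and degeneracy.

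Both results draw on approximation theory. Conformally mapped contour quadrature was developed in Ref.~\cite{HHT08} and applied to the Fermi function in Ref.~\cite{Lin09}. Moussa \cite{Moussa16} computed optimal rational approximations of that function and gave an empirical law for their error. Root-exponential rates for a fixed singular function go back to Newman \cite{Newman64} and Vyacheslavov \cite{Vyach75}; see Ref.~\cite{Sharp26} for a recent sharp result. Our contribution is a relative error bound for the screening problem at all wave numbers and degeneracies, together with matching upper and lower bounds through the thermal rounding of the $2k_F$ singularity.

Section~\ref{pp.sec} defines the potentials to be represented. Section~\ref{ys.sec} gives the new form and states the two results, which are proved in Appendices~\ref{A.sec} and \ref{B.sec}. Section~\ref{mat.sec} examines the published fits for C, Al and Li, and Sec.~\ref{disc.sec} treats stability and mixtures. The work is entirely analytical. We use Hartree atomic units and write $x_+=\max(x,0)$.

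\section{The pseudopotentials and pair potentials}
\label{pp.sec}

\subsection{The pseudopotential}

An ion of species $j$ and charge $\bar Z_j$ has the local pseudopotential $U_j(k)=-\bar Z_jV_kM_j(k)$, where $V_k=4\pi/k^2$. We assume that $rU_j(r)$ has bounded variation and tends to $-\bar Z_j$. There is then an even, possibly signed, measure $\psi_j$ of total weight one such that
\begin{equation}
rU_j(r)=-\bar Z_j\int_{-r}^{r}d\psi_j(x),\qquad M_j(k)=\int\cos(kx)\,d\psi_j(x).
\end{equation}
We write $\|M_j\|$ for the supremum of $|M_j|$ on real $k$. If $U_j$ is Coulombic beyond a core radius $R_j$, then $\psi_j$ is supported in $[-R_j,R_j]$ and $M_j$ is defined for complex $k$. A point ion has $M_j=1$, and an empty core has $M_j=\cos kR_j$.

\subsection{The pair potential}

Let the free electrons have density $\bar n$, ideal chemical potential $\mu$, and degeneracy parameter $\theta=T/E_F$. Denote the static Lindhard response by $-\Pi(k)$. One integration by parts of its usual expression \cite{GV05} gives
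\begin{equation}
\label{lind.eqn}
\Pi(k)=\frac{2}{\pi^2}\,{\rm PV}\!\int_{-\infty}^{\infty}\frac{g(p)\,dp}{k^2-4p^2},\qquad
g(p)=T\ln\big[1+e^{(\mu-p^2/2)/T}\big].
\end{equation}
The linear-response pair potential, as used in Ref.~\cite{YFT}, is
\begin{equation}
\label{pair.eqn}
V_{jl}(k)=\bar Z_j\bar Z_lV_k+U_j(k)U_l(k)\chi(k),\qquad
\chi=-\frac{\Pi}{1+(V_k+f_{\rm xc})\Pi}.
\end{equation}
We take the exchange-correlation kernel $f_{\rm xc}\le0$ to be constant, as in the local-density approximation; Sec.~\ref{gen.sec} relaxes this. We assume a positive electron compressibility, that is,
\begin{equation}
\sigma=1+f_{\rm xc}\Pi(0)>0 .
\end{equation}
The random-phase approximation has $\sigma=1$. For unit point charges, Eq.~(\ref{pair.eqn}) becomes
\begin{equation}
\label{vs.eqn}
V_s(k)=\frac{4\pi}{k^2+4\pi\Pi/(1+f_{\rm xc}\Pi)}.
\end{equation}

\section{Yukawa-sum potential: A fit-free form of the pair potential}
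\label{ys.sec}

The construction has three steps. First, define
\begin{equation}
E_0=\sqrt{\mu_+^2+\pi^2T^2},\qquad a=\sqrt{E_0+\mu_+},\qquad b=\sqrt{E_0-\mu_+},
\end{equation}
and the map
\begin{equation}
\label{map.eqn}
p(u)=\tanh(u/2)\sqrt{a^2+b^2\cosh^2(u/2)}.
\end{equation}
Choose a step $h\le1$ and an order $n$. For $m=1,\dots,n$, set $u_m=(m-\frac12)h+i\pi/4$ and $p_m=p(u_m)$.

Second, replace $\Pi$ by the following real rational function of $s=k^2$:
\begin{equation}
\label{pin.eqn}
\Pi_n=\frac{2h}{\pi^2}\sum_{m=1}^n\left[\frac{g(p_m)p'(u_m)}{s-4p_m^2}
+\frac{g(p_m)^*p'(u_m)^*}{s-4p_m^{*2}}\right].
\end{equation}
With $x=p^2/2-\mu$ and principal logarithms, the continuation of $g$ is
\begin{equation}
\label{branch.eqn}
g=\begin{cases}T\ln(1+e^{-x/T}),&{\rm Re}\,x\ge0,\\ -x+T\ln(1+e^{x/T}),&{\rm Re}\,x<0.\end{cases}
\end{equation}

Third, find the zeros $s=-\lambda_\nu^2$ of
\begin{equation}
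D(s)=s+(4\pi+f_{\rm xc}s)\Pi_n(s).
\end{equation}
They are roots of a real polynomial of degree $N=2n+1$. At the accuracies considered below, $D>0$ for $s\ge0$, so we may take ${\rm Re}\,\lambda_\nu>0$.

Let $\chi_n$ and $V^{(n)}_{jl}$ be given by Eq.~(\ref{pair.eqn}) with $\Pi_n$ in place of $\Pi$. Partial fractions give
\begin{equation}
V_k^2\chi_n=-\frac{16\pi^2\Pi_n}{sD}=-\frac{4\pi}{s}+\sum_{\nu=1}^N\frac{4\pi c_\nu}{s+\lambda_\nu^2},\qquad
c_\nu=\frac{4\pi}{(4\pi-f_{\rm xc}\lambda_\nu^2)D'(-\lambda_\nu^2)}.
\end{equation}
Coincident roots are treated as limits. Since the left side is $O(s^{-3})$, we have $\sum_\nu c_\nu=1$.

Multiplying a radial Fourier transform by $\cos kx$ averages the shifts by $\pm x$ of the odd extension of $rV(r)$. Hence, for every $r>0$,
\begin{align}
\label{allr.eqn}
V^{(n)}_{jl}(r)&=\frac{\bar Z_j\bar Z_l}{r}\Big[1+\iint Y(r-x-x')\,d\psi_j(x)\,d\psi_l(x')\Big],\\
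Y(r)&={\rm sgn}(r)\Big[\sum_\nu c_\nu e^{-\lambda_\nu|r|}-1\Big].\nonumber
\end{align}
For $r>R_j+R_l$ this reduces to the Yukawa sum
\begin{equation}
\label{ys.eqn}
V^{(n)}_{jl}(r)=\sum_{\nu=1}^Nc_\nu Z_{j\nu}Z_{l\nu}\frac{e^{-\lambda_\nu r}}{r},\qquad
Z_{j\nu}=\bar Z_jM_j(i\lambda_\nu).
\end{equation}
Real roots give ordinary Yukawa terms. Conjugate pairs give damped cosines, which together build the Friedel tail.

\subsection{Accuracy of the potential and the force}

Let $\delta_n=\sup_{k\ge0}|\Pi_n/\Pi-1|$, and let $\vartheta=T/E_0$. Since $\mu\le E_F$, we have $\vartheta\ge\theta/(1+\pi\theta)$.

Our first result is the following. {\it For each $\eta\in(0,\pi/4)$ there is a constant $C_\eta$, independent of $\bar n$, $T$, $h$ and $n$, such that}
\begin{equation}
\label{main1.eqn}
\delta_n\le C_\eta\Big[e^{-2\pi(\pi/4-\eta)/h}+\exp\big(-nh-\vartheta e^{nh}/C_\eta\big)\Big].
\end{equation}
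Appendix~\ref{A.sec} proves this. It also gives a bound with no unspecified constants, Eq.~(\ref{cert.eqn}), from which $h$ and $n$ can be selected in practice.

Put $L=\ln(1/\varepsilon)$ and $\ell=[\ln(1/\theta)]_+$. Equation~(\ref{main1.eqn}) gives $\delta_n\le\varepsilon$ for
\begin{equation}
\label{choice.eqn}
h=\frac{2\pi(\pi/4-\eta)}{L+O(1)},\qquad nh=\min(L,\ell+\ln L)+O(1).
\end{equation}
Since $\eta$ is arbitrary, the number of terms needed obeys
\begin{equation}
\label{count.eqn}
N\le\big[4/\pi^2+o(1)\big]\,L\,\big[\min(L,\ell)+\ln L\big]
\end{equation}
as $\varepsilon\to0$, uniformly in the thermodynamic state.

Now suppose that $\delta_n\le\varepsilon<\sigma$, and define
\begin{equation}
k_s^2=4\pi\Pi(0),\qquad\omega_p^2=4\pi\bar n,\qquad
\varepsilon_{jl}=\frac{\varepsilon\,\bar Z_j\bar Z_l\|M_j\|\|M_l\|}{1-\varepsilon/\sigma}.
\end{equation}
Then, {\it for all $r>0$,}
\begin{equation}
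\label{real.eqn}
\big|V^{(n)}_{jl}-V_{jl}\big|\le\frac{2k_s}{\pi\sigma^{3/2}}\,\varepsilon_{jl},\qquad
\Big|\frac{d}{dr}\big(V^{(n)}_{jl}-V_{jl}\big)\Big|\le\frac{\sqrt3\,\omega_p}{\pi\sigma^{3/2}}\,\varepsilon_{jl}.
\end{equation}

To show this, let $K=V_k+f_{\rm xc}$ and $y=V_k\Pi$. By Eq.~(\ref{pibound.eqn}) below, $1+K\Pi\ge\sigma+y$ and $y\le\min(k_s^2/k^2,12\omega_p^2/k^4)$. Also $|K\Pi|\le(1+K\Pi)/\sigma$, so that $1+K\Pi_n\ge(1-\varepsilon/\sigma)(1+K\Pi)>0$. The identity $\chi_n-\chi=(\Pi-\Pi_n)/[(1+K\Pi)(1+K\Pi_n)]$ now gives
\begin{equation}
|V^{(n)}_{jl}(k)-V_{jl}(k)|\le\varepsilon_{jl}V_k\frac{y}{(\sigma+y)^2}
\le\varepsilon_{jl}V_k\min\Big(\frac1{4\sigma},\frac{k_s^2}{\sigma^2k^2},\frac{12\omega_p^2}{\sigma^2k^4}\Big).
\end{equation}
For the potential, integrate the minimum of the first two entries against $k^2dk/2\pi^2$. For the force, integrate the minimum of the first and third against $k^3dk/4\pi^2$, since the spherical Bessel function obeys $|j_1|\le1/2$. This yields Eq.~(\ref{real.eqn}).

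\subsection{The least possible number of terms}

A well-chosen fit might use fewer terms than our construction. Let $N_{\min}(\varepsilon,\theta)$ be the least $N$ for which some real potential $\sum_{\nu=1}^Nc_\nu e^{-\lambda_\nu r}/r$ reproduces $V_s(k)$ with relative error at most $\varepsilon$ for all $k$. The $c_\nu$ and $\lambda_\nu$ may now be any complex numbers with ${\rm Re}\,\lambda_\nu>0$.

Our second result is the following. {\it Fix $\bar n$ and a positive lower bound on $\sigma$. Then, as $\varepsilon\to0$, uniformly in $T\ge0$,}
\begin{equation}
\label{main2.eqn}
N_{\min}=\frac{L^2-(L-\ell)_+^2}{\pi^2}+O(L\ln L).
\end{equation}
The proof is in Appendix~\ref{B.sec}. The first term dominates when $\ell\gg\ln L$. In that regime Eq.~(\ref{count.eqn}) exceeds it by a factor between two and four. At fixed $\theta>0$, Eq.~(\ref{main2.eqn}) says only that $N_{\min}=O(L\ln L)$.

For $\theta\le\varepsilon$ the thermal rounding is not resolved, and the best error is $\exp[-\pi\sqrt N+O(\ln N)]$. For $\ln L\ll\ell\ll L$ we find $N_{\min}\simeq2L\ell/\pi^2$. This is the coefficient that Moussa found empirically for the Fermi function \cite{Moussa16}.

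\subsection{General applicability of the Yukawa sum}
\label{gen.sec}

The choice $nh=L+O(1)$ serves all densities and temperatures at once, so no change of functional form is needed between the liquid metal and the hot plasma. Only the electron temperature enters, and two-temperature systems are therefore included.

The kernel may also be a bounded, nonpositive rational function of $k^2$ with $1+f_{\rm xc}(k)\Pi(k)\ge\sigma$. The derivation of Eq.~(\ref{real.eqn}) is unchanged. In $c_\nu$ the kernel is evaluated at $s=-\lambda_\nu^2$, and $N$ grows by at most its degree. For a tabulated pseudopotential without a sharp core radius, Eqs.~(\ref{allr.eqn}) and (\ref{real.eqn}) still apply.

\section{Carbon, aluminum and lithium potentials}
\label{mat.sec}

The tables of Ref.~\cite{YFT} contain eight fits with a Friedel tail for each of these elements. They were made for $r$ between about one and four Wigner-Seitz radii, and we do not dispute their quality there. Simple arithmetic on the tabulated parameters shows, however, that they cannot be extrapolated.

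As $r\to0$, Eq.~(\ref{yft.eqn}) behaves as $a_{\rm ft}\cos\phi_{\rm ft}/r^3$. The coefficient is negative for seven of the C fits and for all eight Li fits. For C at 2.267 g/cm$^3$ and 1 eV, for instance, $V_{\rm yft}/T\simeq-58.7/r^3$. A barrier may hide this well in a finite MD run, but the classical partition function diverges even for two ions.

At large $r$, all eight Al fits and six of the Li fits have $k_{\rm ft}=0$ and decay algebraically. For $T>0$ and $\mu>0$, the branch points of $\Pi$ nearest the real axis lie at $k=\pm2a\pm2ib$, so the Friedel tail is damped at the rate $2b$. For Al at 2.7 g/cm$^3$ and 1 eV, with $\bar Z=3$, this rate is $2b\simeq0.25$ per Bohr radius.

The Yukawa sum has only the Coulomb singularity at the origin. It decays exponentially for ions with finite cores, and it obeys Eq.~(\ref{real.eqn}) at all distances.

\section{Discussion}
\label{disc.sec}

\subsection{Stability of the total pair energy}

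Suppose that every $\psi_j$ is nonnegative, which means that $-rU_j(r)$ is nonnegative and nondecreasing. Point ions and empty cores have this property. Let $\delta_n\le\varepsilon<\sigma$ and $\kappa^2=(1+\varepsilon)k_s^2/(\sigma-\varepsilon)$. Then any configuration of any number of ions, now labeled by $j$ and $l$, satisfies
\begin{equation}
\label{stab.eqn}
\sum_{j<l}V^{(n)}_{jl}(r_{jl})\ge-\frac\kappa2\sum_j\bar Z_j^2 .
\end{equation}
The energy per ion is thus bounded below, and the system cannot collapse.

We use the standard splitting into a nonnegative and a positive-definite part \cite{FR66}. By Eq.~(\ref{vs.eqn}) with $\Pi_n$ in place of $\Pi$,
\[
V_k+V_k^2\chi_n=\frac{4\pi}{k^2+\kappa^2}+\Delta(k),\qquad 0\le\Delta\le V_k-\frac{4\pi}{k^2+\kappa^2}.
\]
Without $\Delta$, the pair potential is Eq.~(\ref{allr.eqn}) with $Y={\rm sgn}(r)(e^{-\kappa|r|}-1)$. It is nonnegative because $|Y|\le1$. The remainder $\bar Z_j\bar Z_lM_jM_l\Delta$ has a nonnegative sum in real space when the terms $j=l$ are included. Each such term is at most $\kappa\bar Z_j^2$, since $|M_j|\le1$. Removing these terms gives Eq.~(\ref{stab.eqn}).

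\subsection{Mixtures of ions}

For $n_s$ species, the YFT model requires $n_s(n_s+1)/2$ separate nonlinear fits. In Eq.~(\ref{ys.eqn}), the $\lambda_\nu$ and $c_\nu$ belong to the electron fluid and are shared by all pairs. Each species enters only through its charges $Z_{j\nu}$. The cross potentials therefore follow from a product rule that adds no further error. The ionization balance of the mixture must still be supplied, for example by the NPA \cite{eos95}.

\section{Conclusion and Outlook}

The finite-temperature linear-response pair potential can be written to any accuracy as a Yukawa sum, with parameters obtained from elementary functions and the roots of one polynomial. The errors in the potential and the force are bounded at all separations and degeneracies, also in mixtures. Equation~(\ref{main2.eqn}) shows how far any other choice of parameters could shorten the sum.

These bounds measure the distance from Eq.~(\ref{pair.eqn}). They do not test linear response itself, which fails for systems such as low-density liquid carbon \cite{Stanek21}; fits to force-matched potentials remain useful there. The real-space bounds are absolute and do not imply relative accuracy far out in the tail. We have not benchmarked the construction numerically. Finding the smallest $N$ at modest tolerances, where the remainder in Eq.~(\ref{main2.eqn}) matters, is a natural next step.

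\appendix

\section{The error of the rational response function}
\label{A.sec}

We take $T>0$. The case $T=0$ follows by continuity, since all bounds are uniform.

\subsection{Bounds on the Lindhard function}

Let $n_F(E)$ be the Fermi function and $p=\sqrt{2E}$. The function $\Pi$ is a thermal average of its zero-temperature form \cite{GV05},
\[
\Pi(k)=\int_0^\infty(-n_F')\frac{p}{\pi^2}F\Big(\frac k{2p}\Big)dE .
\]
Here $F(y)=1-\sum_{j\ge1}y^{2j}/(4j^2-1)$ for $y\le1$, and $F(y)=\sum_{j\ge1}y^{-2j}/(4j^2-1)$ for $y\ge1$. The coefficients sum to $1/2$, so $1/(1+3y^2)\le F\le\min(1,y^{-2})$. Applying Jensen's inequality to the lower bound, with the normalized weight $-n_F'p^3/(3\pi^2\bar n)$, we obtain
\begin{equation}
\label{pibound.eqn}
\frac{4\bar n}{k^2+k_*^2}\le\Pi(k)\le\min\Big(\Pi(0),\frac{12\bar n}{k^2}\Big),
\end{equation}
where $k_*^2$ is $40/9$ times the mean kinetic energy per electron.

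\subsection{Properties of the map}

Write $u=v+iy$ and $\Lambda=\cosh^2(u/2)$. For $|y|<\pi/2$,
\begin{equation}
\label{lam.eqn}
{\rm Re}\,\Lambda>\tfrac12,\qquad|\arg\Lambda|\le|y|,\qquad|\Lambda|=\tfrac12(\cosh v+\cos y).
\end{equation}
Since $a^2-b^2=2\mu_+$ and $ab=\pi T$, Eq.~(\ref{map.eqn}) gives
\begin{equation}
\label{sinh.eqn}
p^2/2-\mu_+=\tfrac12\big(b^2\Lambda-a^2/\Lambda\big)=\pi T\sinh\zeta,\qquad e^\zeta=b\Lambda/a .
\end{equation}
In this appendix $C$ denotes positive constants that depend only on $\eta$. Let $\varphi=\min(1,e^{\mu/T})$. We claim that $g(p(u))$ is analytic for $|y|\le\pi/2-\eta$, with
\begin{equation}
\label{gbound.eqn}
|g|\le C\varphi E_0\,e^{-|v|}\exp(-\vartheta e^{|v|}/C).
\end{equation}

Suppose first that $\mu\ge0$. Then $x/T=\pi\sinh\zeta$ with $|{\rm Im}\,\zeta|\le\pi/2-\eta$. This set stays a fixed distance from the cuts $\pm i[\pi,\infty)$. Hence $g$ is analytic, and the logarithms in Eq.~(\ref{branch.eqn}) are at most $Ce^{-|{\rm Re}\,x|/T}$ in modulus. The ratio $b/a$ is comparable to $\vartheta$, and there are two cases.

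If $|\Lambda|\le a/b$, then $|g|\le a^2/|\Lambda|+CT\le CE_0e^{-|v|}$, and $\vartheta e^{|v|}$ is bounded. If $|\Lambda|>a/b$, then ${\rm Re}\,x/T\ge(\pi/2)(b|\Lambda|/a-1)\sin\eta$. It follows that $|g|\le CE_0\vartheta\exp(-\vartheta e^{|v|}/C)$, which implies Eq.~(\ref{gbound.eqn}) after enlarging $C$.

Suppose next that $\mu<0$. Then $a=b$, $\vartheta=1/\pi$ and $g=T\ln(1+\varphi X)$, where $X=e^{-p^2/2T}$ does not depend on the state. If $|\Lambda|>1$, then $|X|<1$. If $t=|\Lambda|^2\le1$, Eqs.~(\ref{lam.eqn}) and (\ref{sinh.eqn}) give
\[
\Big(\frac{{\rm Im}\,p^2}{2\pi T}\Big)^2\le\frac{(4t-1)(t+1)^2}{16t^2}\le\frac34 .
\]
Moreover, $|X|\le C\exp(-e^{|v|}/C)$. The values of $X$, together with zero, thus form a compact set that misses $(-\infty,-1]$. Therefore $|g|\le CT\varphi|X|$, and the claim follows.

We also need a bound on $p'$. For $v>0$ and $0<y<\pi$, both $\tanh(u/2)$ and $\sinh(u/2)$ lie in the open first quadrant. Hence $p^2=a^2\tanh^2(u/2)+b^2\sinh^2(u/2)$ has positive imaginary part, and by continuity $p$ lies in the first quadrant. The symmetry $p(-u^*)=-p(u)^*$ then shows that $p$ maps the strip $0<y<\pi$ into the upper half-plane. The Schwarz-Pick lemma gives
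\begin{equation}
\label{pick.eqn}
|p'(u)|\le{\rm Im}\,p/\sin y .
\end{equation}

\subsection{The quadrature error}

Let $\Phi(u)=(2/\pi^2)\,g\,p'/(k^2-4p^2)$. For $k>0$ its two real poles have opposite residues. Equation~(\ref{lind.eqn}) therefore becomes $\Pi=\int\Phi(v+iy)\,dv$ for any $0<y<\pi/2$. The case $k=0$ follows by continuity.

For real $k$ we have $|k^2-4p^2|\ge4|p|\,{\rm Im}\,p$ and $k^2+k_*^2\le|k^2-4p^2|+4|p|^2+k_*^2$. With Eqs.~(\ref{pibound.eqn}) and (\ref{pick.eqn}), these give a bound independent of $k$:
\begin{equation}
\label{B.eqn}
\frac{|\Phi(u)|}{\Pi(k)}\le B(u)\equiv\frac{|g(p)|}{2\pi^2\bar n\sin y}\Big(2|p|+\frac{k_*^2}{4|p|}\Big).
\end{equation}

Since $\Phi(-u^*)=\Phi(u)^*$, Eq.~(\ref{pin.eqn}) is the truncated trapezoidal rule on the line $y=\pi/4$. By Poisson summation, the error of the untruncated rule is a sum of Fourier transforms of $\Phi$ at the frequencies $2\pi j/h$, $j\ne0$. We shift each integral to $y=\eta$ or $y=\pi/2-\eta$, according to the sign of $j$ \cite{TW14}. With $J(y)=\int B(v+iy)\,dv$, the result is
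\begin{equation}
\label{cert.eqn}
\delta_n\le\frac{J(\eta)+J(\pi/2-\eta)}{e^{2\pi(\pi/4-\eta)/h}-1}+2h\sum_{m>n}B(u_m).
\end{equation}

For the ideal Fermi gas, $\bar n/(\varphi E_0^{3/2})$ and $k_*^2/E_0$ are positive continuous functions of $\mu/T$ with finite, nonzero limits at $\pm\infty$. They are therefore bounded above and below. For $\eta\le y\le\pi/2-\eta$, we also have $a\tan(\eta/2)\le|p|\le C\sqrt{E_0}\,(1+\vartheta e^{|v|})$. Equation~(\ref{gbound.eqn}) then gives
\[
B\le Ce^{-|v|}\exp(-\vartheta e^{|v|}/C).
\]
Inserting this in Eq.~(\ref{cert.eqn}) proves Eq.~(\ref{main1.eqn}).

\section{The minimal number of Yukawa terms}
\label{B.sec}

Here $C$ denotes positive constants independent of $T$ and $\varepsilon$, and $L$ is large. If $\theta$ exceeds a fixed small number, Eq.~(\ref{main2.eqn}) follows from Eq.~(\ref{count.eqn}). We therefore assume that $\theta$ is small.

The transform of an $N$-term Yukawa sum is a real rational function of $s$ of degree at most $N$. Solving Eq.~(\ref{vs.eqn}) for $\Pi$ turns an approximation of $V_s$ with relative error $\varepsilon$ into one of $\Pi$. The latter has degree at most $N+1$, and error at most $C\varepsilon$ on any fixed bounded interval of $k$.

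Conversely, an approximation of $\Pi$ with relative error $\varepsilon$ for all $k$ gives one of $V_s$ with relative error $C\varepsilon$ and degree larger by one. It vanishes at infinity and has no poles on $s\ge0$. After an arbitrarily small perturbation to split multiple poles, it is a Yukawa sum.

It thus suffices to study $\Pi$. By homogeneity we rescale to $\mu=1$, so that $\ln(1/T)=\ell+O(1)$. From now on $x=k^2/8-1$.

\subsection{The singular part of the response}

Let $w(\omega)=2\pi T\lfloor(\omega+\pi T)/2\pi T\rfloor$, with $w=\omega$ at $T=0$. Then $0\le w\le2\omega$, $w=0$ for $\omega<\pi T$, and $w\ge\omega/2$ for $\omega\ge2\pi T$. We claim that
\begin{equation}
\label{local.eqn}
k\Pi=A(x)-\frac{x}{\pi^2}S(x^2),\qquad S(z)=\int_0^1\frac{w(\omega)\,d\omega}{z+\omega^2},
\end{equation}
where $A$ is analytic and bounded by $C$ on the disk $|x|\le3/4$.

With $\xi=1+x$ and $E=p^2/2$, Eq.~(\ref{lind.eqn}) reads
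\[
k\Pi=\frac{\sqrt\xi}{\pi^2}\,{\rm Re}\int\frac{g\,dE}{\sqrt E\,(\xi-E)},
\]
along a path from $0$ to $\infty$ just above the real axis. Deform the path to follow the circle $|E-1|=1$ up to $1+i$, descend the left side of the cut $E=1+i\omega$, ascend its right side, and continue horizontally to infinity.

The circular and horizontal pieces have $|E-1|\ge1$. Their integrals are uniformly bounded, because the logarithms in Eq.~(\ref{branch.eqn}) are at most $-\ln(1-e^{-|{\rm Re}\,E-1|/T})$ in modulus. Writing the real part as an average with the conjugate path shows that they contribute only to $A$.

By Eq.~(\ref{branch.eqn}), $g$ jumps by $iw(\omega)$ across the cut. The cut therefore contributes
\[
-\frac1{\pi^2}{\rm Re}\int_0^1w\,\Big[\frac1{x-i\omega}+\frac1{\sqrt E(\sqrt\xi+\sqrt E)}\Big]d\omega .
\]
The second term belongs to $A$, and the first gives Eq.~(\ref{local.eqn}). The case $T=0$ is obtained as a limit.

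Both bounds below use nodes $\alpha_j=e^{-t_j}$ in an interval of $t$. The first node is at the left end, and successive nodes enclose unit weight of the density
\begin{equation}
\rho(t)=(L_1-t)/\pi^2 .
\end{equation}
In both cases $L_1=L+O(\ln L)$, and the interval is $[0,\min(L,\ell)]$ with its ends moved by $O(\ln L)$. The number of nodes is then
\begin{equation}
\label{nodes.eqn}
\frac{L^2-(L-\ell)_+^2}{2\pi^2}+O(L\ln L).
\end{equation}
We shall also use $\int_{-\infty}^\infty\ln\coth|t|\,dt=\pi^2/4$.

\subsection{The lower bound}

Suppose that $\Pi$ has a rational approximation of degree $N+1$ with error $C\varepsilon$ on $[-\frac12,\frac12]$. Replace $k$ and $A$ in Eq.~(\ref{local.eqn}) by Taylor polynomials of degree $O(L)$. This gives an approximation of $xS(x^2)$ of degree $N+O(L)$ with error $C\varepsilon$.

The best real rational approximation of given degree on an interval is unique \cite{PP87}. For an odd function it is therefore odd. Hence there are real polynomials $P$ and $Q$, of degree at most $N/2+O(L)$, with
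\begin{equation}
\label{E.eqn}
{\cal E}\equiv\max_{0\le z\le1/4}\sqrt z\,|S(z)-P(z)/Q(z)|\le C\varepsilon .
\end{equation}

Take $L_1=L-15\ln L$, and place nodes $t_0,\dots,t_n$ in the interval $1\le t\le\min[L_1,\ln(1/2\pi T)]$. We show that $P$ and $Q$ cannot both have degree at most $n$. By Eq.~(\ref{nodes.eqn}), this proves the lower bound in Eq.~(\ref{main2.eqn}).

Assume that they do. Define $z_j=\alpha_j^2$, $\gamma=L^{-4}$, the windows $I_j=[z_j,(1+\gamma)z_j]$, and
\[
\Gamma_j=\prod_i(z_i+z_j),\qquad\beta_j=\prod_{i\ne j}\tanh|t_i-t_j| .
\]
Then $\prod_{i\ne j}|z_i-z_j|=\beta_j\Gamma_j/2z_j$. The $t_j$ are at least $\pi^2/L$ apart, and $n\le L^2$. Moving the points within their windows therefore changes these products only by bounded factors.

Let $\Omega$ be the monic polynomial that vanishes at the $2n+2$ ends of the windows. The divided difference on these points annihilates every polynomial of degree at most $2n$, including $PQ$. Applying it to $Q^2(S-P/Q)$ gives
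\begin{equation}
\label{dd.eqn}
0<{\cal I}\equiv\int_0^1\frac{Q(-\omega^2)^2}{\Omega(-\omega^2)}\,w\,d\omega
\le\sum_{\Omega(z)=0}\frac{Q(z)^2}{|\Omega'(z)|}\frac{\cal E}{\sqrt z}.
\end{equation}
The range $\omega^2\in I_j$ carries a weight $\int w\,d\omega\ge\gamma z_j/4$. Hence some $\tau_j\in I_j$ has $Q(-\tau_j)^2\le C{\cal I}\Gamma_j^2/(\gamma z_j)$. Lagrange interpolation at the $n+1$ points $-\tau_j$ then gives, for $z\in I_l$,
\[
|Q(z)|\le C\sqrt{{\cal I}/\gamma}\;\Gamma_l\sum_j\frac{\alpha_j}{(z_l+z_j)\beta_j}.
\]
At the ends of $I_l$ we have $|\Omega'|\ge\gamma\beta_l^2\Gamma_l^2/(Cz_l)$. Insert these estimates in Eq.~(\ref{dd.eqn}), cancel ${\cal I}$, and use $\alpha_j^{5/4}\alpha_l^{3/4}\le z_j+z_l$. This gives
\begin{equation}
\label{low.eqn}
1\le\frac{C{\cal E}}{\gamma^2}\sum_l\Big[\sum_j\frac{\alpha_j\alpha_l^{1/2}}{(z_j+z_l)\beta_j\beta_l}\Big]^2
\le\frac{C{\cal E}(n+1)^3}{\gamma^2\min_j\alpha_j\beta_j^4}.
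\end{equation}

Each $t_i\ne t_j$ is the far end of a cell of unit weight lying between it and $t_j$. Since $\ln\coth$ is decreasing,
\[
-\ln\beta_j\le\int\big[\rho(t_j)+|t-t_j|/\pi^2\big]\ln\coth|t-t_j|\,dt\le\frac{\pi^2}4\rho(t_j)+C .
\]
Thus $\alpha_j\beta_j^4\ge e^{-L_1}/C$. Equation~(\ref{low.eqn}) now gives ${\cal E}\ge L^{-14}e^{-L_1}/C=L\varepsilon/C$. This contradicts Eq.~(\ref{E.eqn}) for large $L$.

\subsection{The upper bound near $2k_F$}

Let $\omega_0=\max(\pi T,\varepsilon)$. Dropping the range $\omega<\omega_0$ from $S$ changes $xS(x^2)$ by at most $\varepsilon$, and we do so. We use the classical multipoint Pad\'e construction \cite{GL78}, which we recall.

Let $W$ be a real polynomial of degree $n$ whose zeros are nonnegative. Choose $Q$ of degree $n$ so that $Q(-\omega^2)$ is orthogonal to all lower-degree polynomials in $\omega^2$, with weight $w/W(-\omega^2)^2$ on $[\omega_0,1]$. The zeros of $Q$ are negative. Put
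\[
P(z)=\int\frac{Q(z)W(-\omega^2)^2-Q(-\omega^2)W(z)^2}{W(-\omega^2)^2(z+\omega^2)}\,w\,d\omega .
\]
By orthogonality, $P$ is a polynomial of degree less than $n$. For $z\ge0$, and any real polynomial $q$ of degree at most $n$ with $q(z)\ne0$,
\begin{equation}
\label{pade.eqn}
0\le S(z)-\frac{P(z)}{Q(z)}\le\frac{W(z)^2}{q(z)^2}\int\frac{q(-\omega^2)^2}{W(-\omega^2)^2}\frac{w\,d\omega}{z+\omega^2}.
\end{equation}
Indeed, orthogonality gives equality on the right for $q=Q$. For other $q$, scale so that $q(z)=Q(z)$. The difference $q(-\omega^2)-Q(-\omega^2)$ is then divisible by $z+\omega^2$, so the cross term vanishes and the integral can only increase. The choice $q=W$ shows that $0\le P/Q\le S$. Hence $|xP(x^2)/Q(x^2)|\le1$ for all real $x$.

Now take $L_1=L+4\ln L$, and place nodes in $-\ln L\le t\le\ln(L/\omega_0)$. With $d=\lceil3L\rceil$, choose
\[
W=z^d\prod_j(z-\alpha_j^2),\qquad q=(z+\omega_0^2)^d\prod_j(z+\alpha_j^2).
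\]
Let $G(y)=\prod_j|y^2-\alpha_j^2|/(y^2+\alpha_j^2)$. For $y=e^{-t}\in[\omega_0,1]$, we have $-\ln G=\sum_j\ln\coth|t-t_j|$.

Each term is at least the $\rho$-weighted integral of $\ln\coth$ over the next cell away from $t$. Only the cell containing $t$ is missed. Since $\rho\le L$, its integral is at most $\ln L+C$. Restricting the full integral to the symmetric range $|t'-t|\le\ln L$, on which $\rho$ is linear, we find
\[
-\ln G\ge\frac{\pi^2}4\rho(t)-\ln L-C,\qquad\text{so that}\qquad G(y)^2\le C\sqrt{\varepsilon/y}.
\]
At $z=-\omega^2$ we have $|q/W|\le G(\omega)$. At $z=x^2$ we have $|W/q|\le G(|x|)$, and also $|W/q|\le2^{-d}$ when $|x|<\omega_0$. Equation~(\ref{pade.eqn}) therefore gives, for $|x|\le1/2$,
\begin{equation}
|x|\Big|S(x^2)-\frac{P(x^2)}{Q(x^2)}\Big|\le C\varepsilon|x|^{1/2}\int_0^\infty\frac{\omega^{1/2}d\omega}{x^2+\omega^2}\le C\varepsilon .
\end{equation}

Solve Eq.~(\ref{local.eqn}) for $\Pi$. Replace $S$ by $P/Q$, and replace $A$ and $1/k$ by their Taylor polynomials of degree $d$. The result $\Pi_{\rm in}$ has degree $2n+O(L)$, with $n$ given by Eq.~(\ref{nodes.eqn}). Its error is at most $C\varepsilon$ for $|x|\le1/2$, and $|\Pi_{\rm in}|\le C|2x|^{2d}$ for $|x|\ge1/2$.

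\subsection{Extension to all wave numbers}

Take the approximation (\ref{pin.eqn}) with the choice (\ref{choice.eqn}) and $\eta=\pi/8$. By Eq.~(\ref{sinh.eqn}), its poles in $x$ satisfy $|x_m|\le C(e^{-v_m}+T^2e^{v_m})$, where $v_m={\rm Re}\,u_m\le\ln(L/T)+C$. Only $O(L\ln L)$ of them can therefore have $|x_m|>1/16$. By Eq.~(\ref{B.eqn}), the moduli of the residues sum to at most $C$, and the moduli of the terms sum to at most $C\Pi$.

Keep the poles with $|x_m|>1/16$. Replace the others by the first $d$ terms of their joint expansion in powers of $1/x$. The result $\Pi_{\rm out}$ has degree $O(L\ln L)$. Its error is at most $C\varepsilon/(1+|x|)$ for $|x|\ge1/8$, and $|\Pi_{\rm out}|\le C|8x|^{-d}$ for $|x|\le1/8$.

We join the two approximations with a rational switch, a standard device \cite{PP87}:
\[
\widetilde\Pi=H\,\Pi_{\rm in}+(1-H)\,\Pi_{\rm out},\qquad H=\frac1{1+(4x)^{4d}}.
\]
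For $1/8\le|x|\le1/2$ both approximations are accurate. For $|x|\ge1/2$, the bound $H\le2^{-4d}|2x|^{-4d}$ suppresses $\Pi_{\rm in}$. For $|x|\le1/8$, the bound $1-H\le2^{-4d}|8x|^{4d}$ suppresses $\Pi_{\rm out}$.

Hence $|\widetilde\Pi-\Pi|\le C\varepsilon/(1+|x|)$ for all $k\ge0$. By Eq.~(\ref{pibound.eqn}), this is a relative error of at most $C\varepsilon$. The degree of $\widetilde\Pi$ is at most twice the expression (\ref{nodes.eqn}) plus $O(L\ln L)$. Replacing $\varepsilon$ by $\varepsilon/C$ completes the proof of Eq.~(\ref{main2.eqn}).

\end{document}
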